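\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CR}{\textsc{C\&R}}
\newcommand{\St}{\mathrm{State}}
\newcommand{\Bit}{\mathrm{Bit}}
\newcommand{\Cell}{\mathrm{Cell}}

\title{On the hardness of approximation of a game of cops and robbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Computing the least number of cops that can capture a robber on a graph was
shown to be PSPACE-hard by Mamino, and EXPTIME-complete by Kinnersley. We prove
that it is EXPTIME-hard even to approximate this number within a factor
$N^{1/2-\varepsilon}$ on $N$-vertex graphs of diameter two. For these graphs the
exponent $1/2$ is best possible. We also prove, with no complexity assumption,
that for fixed $k\ge6$ no multitape Turing machine decides in time
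$O(N^{k-3-\varepsilon})$ whether $k$ cops win.
\end{abstract}

\maketitle

\section{Introduction}

In the game of \textsc{Cops and Robber} (\CR), a team of cops chases one robber
along the edges of an undirected graph $G$ with $N$ vertices. The two sides
choose their own starting vertices, see each other at all times, and move in
turns. The \emph{cop number} $c(G)$ is the size of the smallest team that can
force a capture. We show in Theorem~\ref{th-main} that it is EXPTIME-hard to
tell graphs with $c(G)\le N^{\varepsilon}$ from graphs with
$c(G)\ge N^{1/2-\varepsilon}$.

The game goes back to Quilliot~\cite{Qui} and to Nowakowski and
Winkler~\cite{NW} for one cop, and to Aigner and Fromme~\cite{AF} for several.
Goldstein and Reingold~\cite{GR} conjectured that deciding whether $c(G)\le k$
is EXPTIME-complete. The problem was proved NP-hard by Fomin, Golovach,
Kratochv\'\i l, Nisse and Suchan~\cite{FGKNS}, and PSPACE-hard by
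Mamino~\cite{Mam}. Kinnersley settled the conjecture in~\cite{Kin15}, and gave a
second proof in~\cite{Kin18}.

Much less was known about approximation. To our knowledge, the best lower bound
was that of~\cite{FGKNS}, which excludes a ratio $o(\log N)$ in polynomial time
unless $\mathrm P=\mathrm{NP}$. Theorem~\ref{th-polylog} excludes,
unconditionally, a ratio within a polylogarithmic factor of $\sqrt N$. For fixed
$k$, the game can be decided in $O(N^{k+2})$ steps of a random access
machine~\cite{PPV}, and Brandt, Pettie and Uitto~\cite{BPU} proved a lower bound
$N^{k-o(1)}$ assuming the Strong Exponential Time Hypothesis.
Theorem~\ref{th-fixed} gives the exponent $k-3-\varepsilon$ on Turing machines
with no hypothesis. Unconditional bounds with exponent linear in $k$ have long
been known for pebble games: see~\cite{AIK,Ber}.

The obstacle to a large gap is that the reductions of~\cite{Mam,Kin15,Kin18}
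count the cops exactly. In each of them, the robber has a reset mechanism which
can be guarded only if every cop is at an assigned post, and this is what keeps
the cops honest. A spare cop is under no such constraint. We must cope with
almost $\sqrt N$ spare cops, who may walk against the intended direction, enter
a simulated computation halfway, or try both sides of a choice at once.

Our technique has two parts. First, the robber runs on a finite plane, and his
route spells a word. A cop who stays over the same point as the robber can only
act as a state of an automaton reading that word. Any other cop takes away at
most four of the robber's options. The evasion argument is essentially that
of~\cite{AF}, and the idea of hiding the robber in a finite plane used as a
second coordinate is Mamino's~\cite[Lemma~3.1]{Mam}. Second, we design an
automaton on which spare tokens are useless. Games of tokens on an automaton
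were studied by Bertrand, Dewaskar, Genest, Gimbert and Godbole~\cite{BDGGG};
see also~\cite{HIK}. From their hardness proof we borrow the device of repeating
an alternating computation, and disposing of a token at each repetition. Sharing
a memory among several automata is due to Kozen~\cite{Koz}. We add a clock that
tokens may join at any moment. It lets few cops force a restart from any
position, and it cannot be sped up by many.

Graphs of diameter two have cop number $O(\sqrt N)$ by Lu and Peng~\cite{LP},
and in fact at most $\sqrt{2N}$ by Wagner~\cite{Wag}. So on these graphs the
ratio $\sqrt{2N}$ is trivially attained, and our bound is optimal up to a
polylogarithmic factor. By a recent theorem of Erde~\cite{Erd}, the same holds
for graphs of polylogarithmic diameter. For all connected graphs, optimality
would follow from Meyniel's conjecture that $c(G)=O(\sqrt N)$. The bound
$c(G)=O(N^{3/4}\log N)$ of~\cite{Erd} places the right exponent between $1/2$
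and $3/4$.

\section{Statement of the results \& outline of the proof}

Graphs are finite, simple and undirected, and $N$ is always the number of
vertices of $G$. The players of \CR\ are called \emph{Cops} and \emph{Robber}.
Cops places his cops, possibly several on one vertex, and then Robber places the
robber. They move alternately, Cops first. In a move, each piece of the player
either stays or crosses one edge. Cops wins if a cop and the robber ever share a
vertex, and Robber wins otherwise.

An \emph{algorithm} is a deterministic multitape Turing machine, and graphs are
given by adjacency matrices. An algorithm \emph{separates} one class of graphs
from another if it accepts all large enough members of the first and rejects all
large enough members of the second. Hardness refers to polynomial-time many-one
reductions. Logarithms are in base two.

\begin{theorem}\label{th-main}
Let $0<\varepsilon<1/4$. Among graphs of diameter two, it is {\rm EXPTIME}-hard
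to separate those with $c(G)\le N^{\varepsilon}$ from those with
$c(G)\ge N^{1/2-\varepsilon}$.
\end{theorem}

\begin{theorem}\label{th-polylog}
There is a constant $C$ such that, among graphs of diameter two, no
polynomial-time algorithm separates those with $c(G)\le(\log N)^C$ from those
with $c(G)\ge\sqrt N/(\log N)^C$.
\end{theorem}

\begin{theorem}\label{th-fixed}
Let $k$ be an integer, let $0\le\gamma<1/2$, and let
$2\le\alpha<(1-2\gamma)k-3$. Among graphs of diameter two, no algorithm running
in time $O(N^\alpha)$ separates those with $c(G)\le k$ from those with
$c(G)>k+N^\gamma$.
\end{theorem}

Taking $\gamma=0$ gives the bound stated in the abstract. The precise exponent
in Theorem~\ref{th-fixed} is specific to Turing machines. On a random access
machine, or any model that they simulate with polynomial overhead, we obtain
$N^{\Omega(k)}$. In particular, no algorithm decides whether $c(G)\le k$ in time
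$f(k)N^{O(1)}$, for any function $f$.

The three theorems come from one chain of reductions. In
Section~\ref{sec-token} we define a token game on automata and reduce it to \CR,
preserving gaps. In Section~\ref{sec-register} we reduce to the token game a
game played on a register of bits; this is where the gap is created. In
Section~\ref{sec-machine} we simulate Turing machines by register games.
Section~\ref{sec-proof} chooses the parameters. Apart from Bertrand's postulate,
the only outside result we need is the time hierarchy theorem~\cite{HS}: if
$T_2$ is time-constructible, $T_1(n)\ge n$, and $T_1\log T_1=o(T_2)$, then some
language is decidable in time $O(T_2)$ but not in time $O(T_1)$.

\section{Tokens on an automaton}\label{sec-token}

An \emph{automaton} has a finite set $Q$ of states, a finite non-empty alphabet
$\Sigma$, and a set $\delta(q,a)\subseteq Q$ for each state $q$ and letter $a$.
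There are two distinct special states, the \emph{idle} state $\iota$ and the
\emph{fatal} state $\kappa$. We require that, for all $q$ and $a$,
\[
\iota\in\delta(q,a)\qquad\text{and}\qquad\delta(\kappa,a)=Q.
\]
The \emph{token game} is played by \emph{Speaker} and \emph{Listener}, with some
number of tokens, all initially on $\iota$. In each round Speaker says a letter
$a$. Listener then moves every token from its state $q$ to a state of his choice
in $\delta(q,a)$, choosing separately for each token. Listener wins as soon as a
token reaches $\kappa$. Speaker wins if this never happens.

\begin{lemma}\label{th-token}
Let an automaton and an integer $K\ge1$ be given, and let $p$ be the least prime
with $p\ge(4K+2)|\Sigma|$. There is a graph $G$ of diameter two, with $|Q|p^2$
vertices, such that:
\begin{itemize}
\item[(a)] if Listener wins with $k$ tokens, then $c(G)\le k+1$;
\item[(b)] if Speaker wins against $K$ tokens, then $c(G)>K$.
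\end{itemize}
\end{lemma}

\begin{proof}
We first describe the plane on which the robber runs. A \emph{point} is an
element of $\mathbb F_p^2$, and a \emph{column} is the set of points with a
given first coordinate. Label the columns cyclically by letters, so that each
letter labels at least $4K+2$ columns. Let $\lambda(x)$ be the label of the
column of $x$. We say that $y$ is a \emph{successor} of $x$, and write $x\to y$,
if
\[
y-x=(t,t^2)\quad\text{for some }t\ne0.
\]
Since $p$ is odd, $x\to y$ and $y\to x$ never both hold. A point has exactly one
successor in every column but its own. Hence it has at least $4K+1$ successors
with any given label. Two points are \emph{linked} if one is a successor of the
other, or if they lie in the same column. In particular, each point is linked to
itself. We claim that
\begin{equation}\label{eq-four}
\text{if $x\ne x'$, then at most four successors of $x$ are linked to $x'$.}
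\end{equation}
Write $x=(u,v)$ and $x'=(u',v')$. A successor of $x$ has the form
$y=(U,\,v+(U-u)^2)$. At most one is in the column of $x'$. If $x'\to y$, then
\begin{equation}\label{eq-parabola}
v+(U-u)^2=v'+(U-u')^2.
\end{equation}
This equation has exactly one solution $U$ if $u\ne u'$, and none if $u=u'$. If
$y\to x'$, then $v'=v+(U-u)^2+(u'-U)^2$. This is a quadratic equation with
leading coefficient $2$, so it has at most two solutions. The claim follows.

The vertex set of $G$ is $Q\times\mathbb F_p^2$. We say that $(q,x)$ lies
\emph{over} $x$, and that it is \emph{idle} if $q=\iota$. There are three kinds
of undirected edges between distinct vertices.
\begin{itemize}
\item[(E1)] Join $(q,x)$ and $(q',y)$ whenever $x\to y$ and
$q'\in\delta(q,\lambda(y))$.
\item[(E2)] Join any two idle vertices.
\item[(E3)] Join $(\iota,x)$ to every vertex over a point in the column of $x$.
\end{itemize}
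Observe that an edge which is not of kind (E2) joins vertices over linked
points. Observe also that the closed neighbourhood of $(\iota,y)$ contains
\begin{equation}\label{eq-escort}
\begin{gathered}
\text{all idle vertices, all vertices over the column of $y$,}\\
\text{and all vertices over points $x$ with $x\to y$.}
\end{gathered}
\end{equation}
The last part holds because $\iota$ belongs to every $\delta(q,a)$.

Consider vertices over $x$ and $x'$. If these points share a column, both
vertices are within distance one of $(\iota,x)$. If not, the solution
of~\eqref{eq-parabola} gives a point $y$ which is equal to, or a successor of,
each of $x$ and $x'$. By~\eqref{eq-escort}, both vertices are within distance
one of $(\iota,y)$. Two non-idle vertices over the same column are not adjacent,
so the diameter is exactly two.

We prove (a). Cops places $k+1$ cops on idle vertices. When the robber appears
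over a point $x$, they all move to $(\iota,x)$. One cop is called the
\emph{escort}, and the others represent the tokens. Cops maintains the following
position at each turn of Robber: the robber is over some point $x$, the escort
is on $(\iota,x)$, and the $j$-th cop is on $(q_j,x)$, where $q_j$ is the state
of the $j$-th token.

If the robber has not been captured, his vertex is not idle.
By~\eqref{eq-escort}, the escort captures him unless he moves to a vertex over a
successor $y$ of $x$. Cops regards such a move as the letter $\lambda(y)$, and
answers by Listener's winning strategy. The edges (E1) let each cop move over
$y$ to the new state of its token, and let the escort move to $(\iota,y)$.
Eventually a cop stands on $(\kappa,y)$ with the robber over $y$. This cop is
adjacent to every vertex over every successor of $y$, because
$\delta(\kappa,a)=Q$. So the robber has no safe move left.

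We prove (b). Against $K$ cops, the robber uses only vertices $(\kappa,x)$.
Suppose that he is on $(\kappa,x)$ and about to move, and that the $j$-th cop is
on $(q_j,x_j)$. Robber imagines that the $j$-th token is on $q_j$ if $x_j=x$,
and on $\iota$ otherwise. We show that these token positions form a play
consistent with Speaker's winning strategy.

Let $a$ be the letter that the strategy prescribes. By~\eqref{eq-four}, there is
a successor $y$ of $x$ with $\lambda(y)=a$ which is linked to none of the points
$x_j\ne x$. The robber moves to $(\kappa,y)$ along an edge (E1). No cop is over
$y$ at this moment. Now the cops move. If the $j$-th cop ends on an idle vertex,
or over a point other than $y$, then its token goes to $\iota$, which is always
legal. Otherwise it ends on $(q',y)$ with $q'\ne\iota$. It did not use an edge
(E2), so $x_j$ is linked to $y$, and therefore $x_j=x$. The points $x$ and $y$
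are in different columns, and $y\to x$ fails. Hence the cop used an edge (E1) in
the direction $x\to y$, and $q'\in\delta(q_j,a)$. So all the token moves are
legal. Since Speaker's strategy is winning, no token reaches $\kappa$, which
means that no cop reaches $(\kappa,y)$.

It remains to start the game. As $p^2>K$, there is a point $x$ with no cop over
it after the initial placement. Robber pretends to be on $(\kappa,x)$, so that
all the tokens are idle, and he places the robber on the vertex $(\kappa,y)$
given by the rule above.
\end{proof}

\section{Register games with spare tokens}\label{sec-register}

A \emph{register game} is played by \emph{Prover} and \emph{Challenger}. It has
a register of $L$ bits, initially zero, a finite set $I$ of instructions, and a
first instruction $i_0$. A \emph{halting} instruction ends the play and names
its winner. Any other instruction $i$ is followed by one of two specified
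instructions $i^0$ and $i^1$, and it is of one of these kinds:
\begin{itemize}
\item it \emph{reads} a specified bit, and continues with $i^s$ if the bit is
$s$;
\item it \emph{writes} a specified value in a specified bit, and $i^0=i^1$;
\item it is a \emph{choice} of a specified player, who picks $s\in\{0,1\}$, and
the play continues with $i^s$.
\end{itemize}
We require that every play halts. So one of the players has a winning strategy.
Moreover, no play meets the same instruction twice with the same register, and
hence a play executes at most $|I|2^L$ instructions, the halting one included.

\begin{lemma}\label{th-register}
Let a register game be given. Let $b$, $m$, $h$ be positive integers, put
$B=2^b$, and assume $B^m\ge|I|2^L$. There is an automaton with
$2+(2m+h)B+3|I|$ states and at most $2|I|(m+h+1)$ letters such that:
\begin{itemize}
\item[(a)] if Challenger wins, then Listener wins with $m+h+1$ tokens;
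\item[(b)] if Prover wins, then Speaker wins against any number $K<B^h$ of
tokens.
\end{itemize}
\end{lemma}

\begin{proof}
We give the plan before the details. Speaker is expected to recite one play of
the register game after another. The automaton has three parts. The
\emph{memory} checks the bits that he claims to read. The \emph{judge} checks
the order of the instructions, and proposes Challenger's choices. Speaker may
ignore the proposals, but he gets rid of a judge only by following them and
winning. Finally, the \emph{clock} obliges him to say a \emph{reset} letter from
time to time, and a reset is fatal if a judge is still present.

A letter is a triple $(i,s,\ell)$ with $i\in I$, $s\in\{0,1\}$, and
$0\le\ell\le m+h$. We call $\ell$ its \emph{level}. We require $\ell\ge m$ if $i$
is halting, and $\ell<m$ if it is not. A \emph{reset} is a letter of level
$m+h$. Since $mb\ge L$, we can pad the register and cut it into $m$ blocks of
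$b$ bits. Besides $\iota$ and $\kappa$, the states are
\begin{itemize}
\item $\mathsf C(\ell',z)$ for $0\le\ell'<m+h$ and $0\le z<B$;
\item $\mathsf M(j,\xi)$ for $0\le j<m$ and $\xi\in\{0,1\}^b$;
\item $\mathsf J(i',d)$ for $i'\in I$ and $d\in\{0,1,*\}$.
\end{itemize}
A token on a state $\mathsf J(i',d)$ is called a judge. The value $d$ is its
proposal, and $*$ records that a proposal was ignored during the current play.

The following \emph{entry} transitions are available from every state. On any
letter, a token may go to $\iota$ or to any $\mathsf C(\ell',0)$. On a reset, it
may also go to any $\mathsf M(j,0^b)$, to $\mathsf J(i_0,0)$, or to
$\mathsf J(i_0,1)$. We put $\delta(\kappa,a)=Q$ as required. The remaining
transitions are called \emph{ordinary}. On the letter $(i,s,\ell)$ they are as
follows.
\begin{itemize}
\item From $\mathsf C(\ell',z)$. If $\ell<\ell'$, stay. If $\ell>\ell'$, go to
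$\mathsf C(\ell',0)$. If $\ell=\ell'$, go to $\mathsf C(\ell',z+1)$ when
$z<B-1$, and to $\kappa$ when $z=B-1$.
\item From $\mathsf M(j,\xi)$. If $i$ reads a bit of block $j$ whose value in
$\xi$ is not $s$, go to $\kappa$. If $i$ writes in block $j$, update $\xi$
accordingly. If $i$ is halting, go to $\mathsf M(j,0^b)$. In all other cases,
stay.
\item From $\mathsf J(i',d)$ with $i'\ne i$. Go to $\kappa$.
\item From $\mathsf J(i,d)$ with $i$ not halting. If $d=*$, or if $i$ is a choice
of Challenger and $s\ne d$, go to $\mathsf J(i^s,*)$. Otherwise go to either of
$\mathsf J(i^s,0)$ and $\mathsf J(i^s,1)$.
\item From $\mathsf J(i,d)$ with $i$ halting. If $d\ne*$ and $i$ names Prover as
the winner, there is no ordinary transition, and we say that the judge is
\emph{dismissed}. Otherwise, go to $\kappa$ if the letter is a reset, and to
either of $\mathsf J(i_0,0)$ and $\mathsf J(i_0,1)$ if it is not.
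\end{itemize}

We prove (a). Listener uses ordinary transitions except where we say otherwise.
Note that a token following the clock of level $\ell$ reaches $\kappa$ if $\ell$
is the highest level that occurs infinitely often. Suppose, for a contradiction,
that Speaker survives forever against the following strategy.

At the first letter, Listener puts one token on $\mathsf C(\ell,0)$ for each
$\ell<m+h$, and leaves the last token idle. By the remark just made, Speaker must
later say a reset. At that moment Listener transfers the $m$ tokens of the
levels $\ell<m$ to the states $\mathsf M(j,0^b)$, one for each block, and makes
the last token a judge. The tokens of the levels $\ell\ge m$ remain on the clock.
From now on, the judge and the memory tokens force Speaker to recite legal plays,
each beginning with $i_0$ and the zero register. Whenever Listener has to select
a proposal $d$ at a choice of Challenger, he takes it from Challenger's winning
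strategy in the current play. At other instructions he takes $d=0$.

At the end of a play, either $d=*$, or the play has followed Challenger's
strategy and Challenger has won it. So the judge is never dismissed, and Speaker
can never say another reset. On the other hand, every play halts, so levels
$\ell\ge m$ occur infinitely often. The highest level that occurs infinitely
often thus satisfies $m\le\ell<m+h$. Its clock token reaches $\kappa$, a
contradiction.

We prove (b). Let $\nu(t)$ be the exponent of the largest power of $B$ that
divides $t$. Speaker recites legal plays, in \emph{cycles} of $B^h$ plays. He
gives level $\nu(t)$ to the $t$-th non-halting instruction of a play. This is
allowed because $t<B^m$. He gives level $m+\nu(r)$ to the halting instruction of
the $r$-th play of a cycle. The resets are therefore exactly the last letters of
the cycles. He makes Prover's choices by Prover's winning strategy. At the
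beginning of each play he selects one judge, if there is any. As long as that
token remains a judge, he makes Challenger's choices as it proposes. Any other
choice is made arbitrarily. We check that no token can reach $\kappa$.

A token can reach $\kappa$ from the clock of level $\ell$ only after a stretch of
letters that contains $B$ letters of level $\ell$ and none of higher level. There
is no such stretch. Indeed, it would lie within one play if $\ell<m$, and within
one cycle if $\ell\ge m$, and among any $B$ consecutive multiples of a power of
$B$ there is a multiple of the next power.

Memory tokens and judges enter only at a reset, just before a new play begins.
By induction, each memory token holds the true contents of its block, and each
judge holds the true next instruction. As the plays are legal, the only
remaining danger is the presence of a judge when a reset is said.

No token becomes a judge during a cycle, except at its last letter. At the
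beginning of a play, no judge has $d=*$. The selected judge never acquires $d=*$,
since its proposals are followed, and Prover wins the play. So that token either
stops being a judge during the play or is dismissed at its end. Thus each of the
first $B^h-1$ plays of a cycle lowers the number of judges, unless that number is
already zero. Since $K\le B^h-1$, there is no judge during the last play, and the
reset is safe.
\end{proof}

\section{Turing machines on a short register}\label{sec-machine}

A computation of length $2^L$ can be checked by a game that stores $O(L)$ bits:
this is the simulation of time by alternating space due to Chandra, Kozen and
Stockmeyer~\cite{CKS}. That would suffice for Theorems~\ref{th-main}
and~\ref{th-polylog}. For Theorem~\ref{th-fixed} the constant matters, and we
want exactly $L$ bits. We use blocks of doubling size, as in the simulations of
Hennie and Stearns~\cite{HS} and of Pippenger and Fischer~\cite{PF}. The point is
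that a cell far from the head needs more bits for its position, but fewer for
the time.

\begin{lemma}\label{th-machine}
Fix a multitape Turing machine $M$. Suppose that $w$ is a word of length
$n<2^{L-2}$ on which $M$ halts within $2^{L-1}$ steps. Given $w$ and $L$, one can
construct, in time polynomial in $n+L$, a register game with $L$ bits which
Challenger wins if and only if $M$ accepts $w$.
\end{lemma}

\begin{proof}
We may take the tapes to be infinite in both directions. Modify $M$ so that it
starts on blank tapes with all heads at position $0$, writes $w$, returns, and
then runs as before. This costs $O(n)$ states and $2n$ steps. Let a halted
configuration repeat forever. Then $w$ is accepted if and only if the state at
time $2^L-1$ is accepting.

Fix a tape, which we omit from the notation. Let $H(t)\in\mathbb Z$ be the
position of its head at time $t$, and put $\beta_j(t)=\lfloor H(t)/2^j\rfloor$.
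For $0\le t<2^L$ we consider the following \emph{questions}, the last two kinds
being available for each tape.
\begin{itemize}
\item $\St(t)$ asks for the state at time $t$.
\item $\Bit(j,t)$, for $0\le j\le L$, asks for $\beta_j(t)\bmod2$.
\item $\Cell(j,e,t,o)$ asks for the symbol held at time $t$ by the cell
\[
x=2^j(\beta_j(t)+e)+o.
\]
Here $0\le j<L$, $\,2^j\mid t$, $\,0\le o<2^j$, and $|e|\le5$. We allow $|e|=5$
only if $2^{j+1}\mid t$.
\end{itemize}
The \emph{address} of a question is $t$ for the first two kinds, and $t+o$ for
the third. It is less than $2^L$. The \emph{type} of a question consists of its
kind, its tape, and the parameters $j$ and $e$ where present. There are $O(L)$
types, and a question is determined by its type and its address.

We give each question a procedure that computes its answer from the answers to
other questions. If $t=0$, the answer is the initial state, zero, or the blank
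symbol. Assume $t>0$. To \emph{replay} the last step means to ask $\St(t-1)$ and,
on every tape, $\Cell(0,0,t-1,0)$. The replies determine the state at time $t$
and, on each tape, the symbol just written and the head move $\mu\in\{-1,0,1\}$.
This answers $\St(t)$. For $\Bit(j,t)$, we replay the last step, ask
$\Bit(0,t-1),\dots,\Bit(j,t-1)$ in this order, and add $\mu$, keeping only the
carry and the last bit computed. For $\Cell(j,e,t,o)$ there are four cases.

\begin{enumerate}
\item $|e|\le1$ and $j=0$. Replay the last step. If $e+\mu=0$, the answer is the
symbol just written. Otherwise it is the answer to $\Cell(0,e+\mu,t-1,0)$.

\item $|e|\le1$ and $j>0$. Ask $\Bit(j-1,t)$, and let $\pi$ be the reply, so that
$\beta_{j-1}(t)=2\beta_j(t)+\pi$. Write $o=2^{j-1}o_1+o'$ with $o_1\in\{0,1\}$
and $0\le o'<2^{j-1}$. The answer is that of
\[
\Cell(j-1,e',t,o'),\qquad e'=2e+o_1-\pi,
\]
which concerns the same cell. Here $|e'|\le3$.

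\item $|e|\ge4$ and $2^{j+1}\mid t$. Since $0<t<2^L$, we have $j+1<L$. Ask
$\Bit(j,t)$, let $\pi$ be the reply, and write $e+\pi=2e'+o_1$ with
$o_1\in\{0,1\}$. The answer is that of
\[
\Cell(j+1,e',t,2^jo_1+o),
\]
which again concerns the same cell. Here too $|e'|\le3$.

\item Either $|e|\in\{2,3\}$, or $|e|=4$ and $t/2^j$ is odd. Then
$|x-H(t)|>2^j$, so the cell $x$ is not scanned between the times $t-2^j$ and $t$.
The difference $\Delta=\beta_j(t)-\beta_j(t-2^j)$ lies in $\{-1,0,1\}$. Find it
modulo $4$ by asking for the bits $j$ and $j+1$ at both times. If the replies
give $\Delta\equiv2$, the procedure \emph{fails}. Otherwise the answer is that of
\[
\Cell(j,e+\Delta,t-2^j,o).
\]
This question is allowed: if $|e+\Delta|=5$, then $|e|=4$, and so
$2^{j+1}\mid t-2^j$.
\end{enumerate}

With true replies, each procedure returns the true answer. With arbitrary
replies, it still asks only allowed questions. Moreover, there is no infinite
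chain of questions in which each is asked by the procedure of the previous one.
Indeed, $t$ never increases along a chain, and it stays constant only in cases
(2) and (3). The $\Bit$ questions asked there lead to earlier times. The $\Cell$
questions asked there have $|e'|\le3$, so they do not fall under case (3), and
case (2) lowers $j$.

Now we define the game. It keeps a current question, whose address is in the
register, and a \emph{claim} for its answer. At the start, $2^L-1$ is written in
the register, and Prover chooses a non-accepting state as the claim for
$\St(2^L-1)$. The procedure of the current question is then run. Each time it
asks a question, Prover chooses the reply, and Challenger either accepts or
disputes it. If he accepts, the procedure continues. If he disputes, the
procedure is abandoned, the question just asked becomes the current one, and
Prover's reply becomes the claim. If a procedure comes to its end, Prover wins
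exactly when it has not failed and its result equals the claim.

Every play halts, by the remark on chains. If $w$ is not accepted, Prover wins by
always telling the truth. If $w$ is accepted, the first claim is false.
Challenger then disputes exactly the false replies, so the claim remains false.
The last procedure receives only true replies, and Prover loses.

It remains to count instructions. Besides the register, the game has to remember
only a type, a claim, a bounded number of replies, a bounded number of indices of
size $O(L)$, and a carry. These take polynomially many values in $n+L$, and we
make them part of the instruction. A procedure only reads the register, to test
whether $t=0$ and to look at the bits $j-1$ and $j$. After a dispute, the new
address is obtained from the old one by clearing some of the lowest bits, setting
one bit, or subtracting a power of two, with at most two such operations. Each is
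done in place, bit by bit. A choice among $O(n)$ values is a tree of binary
choices. So the instructions can be listed in time polynomial in $n+L$.
\end{proof}

\section{Proof of the main theorems}\label{sec-proof}

We first put the three lemmas together.

\begin{proposition}\label{th-chain}
For every multitape Turing machine $M$ there is a polynomial $P$ with the
following property. Let $w$, $n$, $L$ be as in Lemma~\ref{th-machine}, and let
$b$, $m$, $h$, $K$ be positive integers with
\[
2^{bm}\ge2^LP(n+L)\qquad\text{and}\qquad K<2^{bh}.
\]
Put $S=n+L+b+m+h$. One can construct, in time $N^2S^{O(1)}$, a graph $G$ of
diameter two such that
\[
2^bK^2\le N\le2^bK^2S^{O(1)},
\]
and such that $c(G)\le m+h+2$ if $M$ accepts $w$, while $c(G)>K$ if it does not.
The implied constants depend only on $M$.
\end{proposition}

\begin{proof}
Let $P(n+L)$ bound the number of instructions in Lemma~\ref{th-machine}. Apply
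Lemma~\ref{th-register} to that game, and Lemma~\ref{th-token} to the resulting
automaton. This gives the two assertions on $c(G)$. We have
$2^b\le|Q|\le2^bS^{O(1)}$ and $|\Sigma|\le S^{O(1)}$. By Bertrand's postulate,
$K\le p\le12K|\Sigma|$. The bounds on $N=|Q|p^2$ follow. The prime $p$ is found
by trial division within the time allowed. Vertices have names of length
$S^{O(1)}$, and the definitions above decide adjacency from two names in time
$S^{O(1)}$.
\end{proof}

In what follows $n$ is assumed to be large. The finitely many short inputs can be
handled by a table.

\begin{proof}[Proof of Theorem~\ref{th-main}]
Take a language in EXPTIME, decided by a machine $M$ within $2^{n^a}$ steps for
some integer $a\ge1$. Apply Proposition~\ref{th-chain} with
\[
L=n^a+1,\qquad b=1,\qquad m=L+\lceil\log P(n+L)\rceil,\qquad h=n.
\]
There is a constant $g$ such that, for every $K$ with $1\le K<2^n$, we obtain a
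graph with
\begin{equation}\label{eq-gap}
K^2\le N\le K^2n^g,\qquad
\begin{cases}
c(G)\le n^g&\text{if $w$ is accepted,}\\
c(G)>K&\text{otherwise.}
\end{cases}
\end{equation}
Choose $K=n^d$ for an integer $d\ge g/(2\varepsilon)$. The construction then
takes polynomial time. From $N\ge n^{2d}$ we get $n^g\le N^\varepsilon$, and
hence also $K\ge(N/n^g)^{1/2}\ge N^{1/2-\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-polylog}]
By the hierarchy theorem, some language in EXPTIME is not decidable in time
$2^{O(n)}$. Use~\eqref{eq-gap} for this language, with $K=2^{n-1}$, and let
$C=g$. Then $\log N\ge n$. Hence $n^g\le(\log N)^C$ and
$K\ge\sqrt N/(\log N)^C$. Since $N=2^{O(n)}$, a separating algorithm polynomial
in $N$ would decide the language in time $2^{O(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-fixed}]
Choose a rational $\gamma'$ with $\gamma<\gamma'<1/2$ and
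$\alpha<(1-2\gamma')k-3$. Write $\gamma'=v/\sigma$, where $\sigma=u+2v$ and
$u$, $v$ are positive integers. The last inequality becomes
$\alpha\sigma<(k-3)u-6v$. Put
\[
h=\lfloor v/u\rfloor+1,\qquad m=k-2-h.
\]
Then $v<hu\le u+v$, and so
\[
mu\ge(k-3)u-v>\alpha\sigma+5.
\]
In particular $m$ is positive. By the hierarchy theorem, there is a language that
is decided by a machine $M$ in time $O(2^{(mu-3)n})$, and by no machine in time
$O(2^{(mu-4)n})$. Apply Proposition~\ref{th-chain} with
\[
L=(mu-2)n,\qquad b=un,\qquad K=2^{vn}.
\]
Its hypotheses hold for large $n$, and it gives a graph with
$2^{\sigma n}\le N\le2^{\sigma n}n^{O(1)}$. If $w$ is accepted, then
$c(G)\le m+h+2=k$. If not, then
\[
c(G)>K=2^{\gamma'\sigma n}\ge k+N^\gamma,
\]
because $\gamma'>\gamma$. Since $\alpha\ge2$, constructing $G$ and running a
separating algorithm of time $O(N^\alpha)$ would take
$2^{\alpha\sigma n}n^{O(1)}=O(2^{(mu-4)n})$ steps in all. This contradicts the
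choice of the language.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIK} A.~Adachi, S.~Iwata, and T.~Kasai, \emph{Some combinatorial game
problems require $\Omega(n^k)$ time}, J. ACM \textbf{31} (1984), 361--376.

\bibitem{AF} M.~Aigner and M.~Fromme, \emph{A game of cops and robbers},
Discrete Appl. Math. \textbf{8} (1984), 1--12.

\bibitem{Ber} C.~Berkholz, \emph{Lower bounds for existential pebble games and
$k$-consistency tests}, Log. Methods Comput. Sci. \textbf{9} (2013), no.~4.

\bibitem{BDGGG} N.~Bertrand, M.~Dewaskar, B.~Genest, H.~Gimbert, and
A.~A.~Godbole, \emph{Controlling a population}, Log. Methods Comput. Sci.
\textbf{15} (2019), no.~3.

\bibitem{BPU} S.~Brandt, S.~Pettie, and J.~Uitto, \emph{Fine-grained lower
bounds on Cops and Robbers}, ESA 2018, LIPIcs \textbf{112}, 9:1--9:12.

\bibitem{CKS} A.~K.~Chandra, D.~C.~Kozen, and L.~J.~Stockmeyer,
\emph{Alternation}, J. ACM \textbf{28} (1981), 114--133.

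\bibitem{Erd} J.~Erde, \emph{A proof of the weak Meyniel conjecture},
arXiv:2611.36721 (2026).

\bibitem{FGKNS} F.~V.~Fomin, P.~A.~Golovach, J.~Kratochv\'\i l, N.~Nisse, and
K.~Suchan, \emph{Pursuing a fast robber on a graph}, Theoret. Comput. Sci.
\textbf{411} (2010), 1167--1181.

\bibitem{GR} A.~S.~Goldstein and E.~M.~Reingold, \emph{The complexity of pursuit
on a graph}, Theoret. Comput. Sci. \textbf{143} (1995), 93--112.

\bibitem{HIK} E.~Hazard, O.~Idir, and D.~Kuperberg, \emph{Explorable parity
automata}, arXiv:2410.23187 (2024).

\bibitem{HS} F.~C.~Hennie and R.~E.~Stearns, \emph{Two-tape simulation of
multitape Turing machines}, J. ACM \textbf{13} (1966), 533--546.

\bibitem{Kin15} W.~B.~Kinnersley, \emph{Cops and Robbers is EXPTIME-complete},
J. Combin. Theory Ser. B \textbf{111} (2015), 201--220.

\bibitem{Kin18} W.~B.~Kinnersley, \emph{Bounds on the length of a game of Cops
and Robbers}, Discrete Math. \textbf{341} (2018), 2508--2518.

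\bibitem{Koz} D.~Kozen, \emph{Lower bounds for natural proof systems}, FOCS
1977, 254--266.

\bibitem{LP} L.~Lu and X.~Peng, \emph{On Meyniel's conjecture of the cop
number}, J. Graph Theory \textbf{71} (2012), 192--205.

\bibitem{Mam} M.~Mamino, \emph{On the computational complexity of a game of cops
and robbers}, Theoret. Comput. Sci. \textbf{477} (2013), 48--56;
arXiv:1202.6043.

\bibitem{NW} R.~Nowakowski and P.~Winkler, \emph{Vertex-to-vertex pursuit in a
graph}, Discrete Math. \textbf{43} (1983), 235--239.

\bibitem{PPV} J.~Petr, J.~Portier, and L.~Versteegen, \emph{A faster algorithm
for Cops and Robbers}, Discrete Appl. Math. \textbf{320} (2022), 11--14.

\bibitem{PF} N.~Pippenger and M.~J.~Fischer, \emph{Relations among complexity
measures}, J. ACM \textbf{26} (1979), 361--381.

\bibitem{Qui} A.~Quilliot, \emph{Jeux et points fixes sur les graphes}, Th\`ese
de 3\`eme cycle, Universit\'e de Paris VI, 1978.

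\bibitem{Wag} Zs.~A.~Wagner, \emph{Cops and Robbers on diameter two graphs},
Discrete Math. \textbf{338} (2015), 107--109.

\end{thebibliography}

\end{document}
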